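\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{claim}[theorem]{\bf Claim}

\newcommand{\myproof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\pair}[2]{\langle #1, #2\rangle}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\dist}{\mathrm{dist}}

\title{Parallel Algorithms for Set Cover Problems with Small Neighborhood Covers and Arbitrary Decomposition Length}
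\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study weighted set cover on set systems having the {\em small neighborhood cover} property with parameter $\tau$
($\tau$-SNC systems). The known parallel constant factor approximations for this class process the input one layer at a time,
and the number $L$ of layers can be polynomial in the input size.
Agarwal, Chakaravarthy, Choudhury, Roy and Sabharwal, who introduced the class, asked whether the dependence on $L$ can be removed.
We show that it can: for every constant $\tau$, there is a deterministic NC algorithm with approximation ratio $8\tau$
on all $\tau$-SNC systems. The linear dependence on $\tau$ is necessary unless $\mathrm{P}=\mathrm{NP}$.
We also obtain the ratio $(1+\epsilon)\tau$ deterministically in parallel time linear in $L$, up to polylogarithmic factors,
and in expectation in a logarithmic number of distributed rounds for every $L$.
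\end{abstract}

\section{Introduction}
An instance of the set cover problem consists of a universe $E$ of $m$ {\em elements},
a collection $\calS$ of $n$ subsets of $E$, and a cost $w(S)$ for each $S\in\calS$.
We seek a cheapest subcollection whose union is $E$, and denote its cost by $\OPT$.

For general set systems, parallel algorithms achieve a ratio logarithmic in the size of the largest set \cite{BRS},
or close to the largest number of sets containing one element \cite{KVY}. Neither quantity need be a constant.
Agarwal et al.~\cite{ACCRS13,ACCRS18} identified a broad class of instances that admit constant factor approximations nonetheless.
It contains the vertex cover, interval cover, tree cover and priority interval cover problems.
Their sequential algorithm handles the entire class, but their parallel and distributed algorithms run in polylogarithmic time on only a part of it.
The aim of this paper is to handle the entire class in these two settings as well.

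In the parallel setting, we work with the class NC: deterministic algorithms using polylogarithmic time and polynomially many processors.
In the distributed setting, we use the model of \cite{ACCRS13}.
The processors are the elements, and two of them are linked when some set contains both.
An element starts out knowing its unique ID and the sets containing it, with their costs; we also assume that it knows $m$.
Communication takes place in synchronous rounds, and both the message size and the local computation are polynomially bounded.

{\bf SNC Property.}
Fix an integer constant $\tau\geq 1$. An element $e$ is a {\em $\tau$-SNC element} if, out of any collection of sets containing $e$,
one can retain at most $\tau$ sets without changing the union.
For example, among intervals through a common point, it is enough to retain the one reaching farthest to the left and the one reaching farthest to the right.
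A set system is {\em $\tau$-SNC} if its restriction to every nonempty subset of $E$ has a $\tau$-SNC element.

{\bf Layer Decomposition.}
Remove all the $\tau$-SNC elements from such a system, then all the $\tau$-SNC elements of what remains, and so on.
This partitions $E$ into {\em layers} $Z_1,\ldots,Z_L$, and $L$ is called the {\em decomposition length}.
In the priority interval cover problem, $L$ can be as large as the number of priorities \cite{ACCRS13}.
Sometimes a larger value of $\tau$ shortens the decomposition; for tree cover, passing from $\tau=1$ to $\tau=2$ makes it logarithmic \cite{ACCRS13}.
This does not work in general. Section~\ref{sec:example} gives a $2$-SNC system
whose decomposition length is $\sqrt m$ for every parameter from $2$ to $\sqrt m-1$.

{\bf Our Results.}
For $X\subseteq E$, let $\LP(X)$ be the minimum cost of a fractional cover of $X$, so that $\LP(E)\leq\OPT$.
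Our main result makes no assumption on the decomposition length.

\begin{theorem}
\label{thm:main}
For every constant $\tau\geq 1$, there is a deterministic NC algorithm that, given any $\tau$-SNC set system,
finds a cover of cost at most $8\tau\cdot\LP(E)$.
\end{theorem}

If there is time to process some of the layers, then the extra factor is paid only on the remaining ones.

\begin{theorem}
\label{thm:layers}
Fix $\tau\geq1$ and a rational $\epsilon\in(0,1]$. Given a $\tau$-SNC set system and an integer $0\leq\ell\leq m$,
let $D$ be the set of elements outside the first $\ell$ layers. A cover of cost at most
\[
(1+\epsilon)\tau\cdot\LP(E)+(7-\epsilon)\tau\cdot\LP(D)
\]
can be found deterministically in $O(\ell+1)$ stages, each of which is in NC.
In particular, $O(L)$ stages suffice for the ratio $(1+\epsilon)\tau$.
\end{theorem}

The distributed setting is easier, and known clustering methods give the following.

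\begin{theorem}
\label{thm:dist}
For every constant $\tau\geq1$ and every rational $\epsilon\in(0,1]$, there is a randomized distributed algorithm that, on any $\tau$-SNC set system,
uses $O(\epsilon^{-1}\log(m/\epsilon))$ rounds and finds a cover of expected cost at most $(1+\epsilon)\tau\cdot\OPT$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:dist} answer the closing question of \cite{ACCRS13},
which asks for constant factor approximations whose running time does not depend on $L$.

Vertex cover in $\tau$-uniform hypergraphs gives rise to $\tau$-SNC systems.
Approximating it within $\tau-\epsilon$ is hard for every $\tau\geq 2$ under the Unique Games Conjecture \cite{KR},
and Karthik and Minzer \cite{KM} prove NP-hardness for $\tau\geq4$ without that assumption.
Thus the ratio in Theorem~\ref{thm:main} is optimal up to an absolute constant.
We do not know whether the constant $8$ can be lowered to $1+\epsilon$ when $L$ is arbitrary.

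{\bf Comparison to Prior Work.}
Agarwal et al.~\cite{ACCRS13} gave a sequential $\tau$-approximation and a parallel $(1+8\tau^2)$-approximation.
Their journal version \cite{ACCRS18} improves the latter ratio to $1+(2+\epsilon)\tau^2$.
Dory and Ghaffari \cite{DG} obtained the ratio $2+\epsilon$ for tree cover, in the course of their work on distributed network design.
Ran, Zhang and Zhang \cite{RZZ} obtained the ratio $(1+\epsilon)\tau$ for general $\tau$-SNC systems by a randomized parallel algorithm.
The table lists the general parallel results for fixed $\tau$ and $\epsilon$.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & Ratio & Parallel time & Deterministic\\
\hline
Agarwal et al.~\cite{ACCRS13} & $1+8\tau^2$ & $L^2\cdot\mathrm{polylog}$ & yes\\
Agarwal et al.~\cite{ACCRS18} & $1+(2+\epsilon)\tau^2$ & $L^2\cdot\mathrm{polylog}$ & yes\\
Ran et al.~\cite{RZZ} & $(1+\epsilon)\tau$ & $L^2\cdot\mathrm{polylog}$ & no\\
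\hline
Theorem~\ref{thm:layers} & $(1+\epsilon)\tau$ & $L\cdot\mathrm{polylog}$ & yes\\
Theorem~\ref{thm:main} & $8\tau$ & $\mathrm{polylog}$ & yes\\
\hline
\end{tabular}
\end{center}

To our knowledge, no ratio depending only on $\tau$ was previously known in NC or RNC for the entire class.
The reduction from $L^2$ to $L$ in Theorem~\ref{thm:layers} settles question (iii) of \cite{ACCRS13};
questions (i) and (ii) were settled in \cite{RZZ}.

In the distributed setting, the algorithm of \cite{ACCRS13} has ratio $\tau$ and uses $O(\log^2m+L\log m)$ rounds.
When local computation is unbounded, every set cover instance has a $(1+\epsilon)$-approximation in polylogarithmically many rounds \cite{GKM,CL}.
Theorem~\ref{thm:dist} uses the same approach, with the sequential algorithm of \cite{ACCRS13} as the local solver.
We include it for completeness.

{\bf Proof Techniques.}
The earlier parallel algorithms raise dual variables in the order given by the layers, and this is the source of their dependence on $L$.
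Our main algorithm never computes the layers. It solves the linear program approximately, selects sets at random with probabilities
proportional to their fractional values, and solves the linear program again for the uncovered elements.
This general scheme is known as iterative randomized rounding \cite{BGRS}.
What we prove is that, in a $\tau$-SNC system, a sample costing $O(\tau)$ times the LP value reduces the LP value by a constant factor in expectation.

The order of the elements enters only in the proof of this fact, which has two steps.
First, for any element $e$ and a typical set $S$ containing it, the sample is likely to cover all the elements of $S$ from $e$ onward.
This follows from the exchange argument behind Clarkson's sampling lemma \cite{Clarkson,GW}.
It does not allow us to discard $S$, since some earlier element of $S$ may almost always stay uncovered.
In the second step, we locate the last uncovered element of each set and rescale the fractional value of the set
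according to how unlikely it was for so late an element to survive.
The rescaled values cover all the surviving elements, and the expected value of {\em every} set falls by a constant factor.
A bound for each individual set is what allows arbitrary costs, as in quasi-uniform sampling \cite{Var,CGKS}.
The argument needs only $O(\tau)$-wise independence, so all the samples can be tried in parallel.

\section{Preliminaries}
This section fixes the definitions, which are those of \cite{ACCRS13}, and lists the known results that we use.
We assume that every element belongs to some set. We also assume that costs are positive rationals,
since sets of cost zero can be selected at the outset.
For a collection $\calR\subseteq\calS$, we write $U(\calR)$ for its union and $w(\calR)$ for its total cost.
Let $c(e)$ be the cost of a cheapest set containing $e$.

{\bf $\tau$-SNC Set System:}
An element $e\in X\subseteq E$ is a {\em $\tau$-SNC element within $X$} if every collection $\calP\subseteq\calS$ of sets containing $e$
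has a subcollection $\calP'$ with
\[
|\calP'|\leq\tau \qquad\mbox{and}\qquad U(\calP')\cap X=U(\calP)\cap X .
\]
Such an element is also a $\tau$-SNC element within any subset of $X$ containing it.
The system $\pair{E}{\calS}$ is {\em $\tau$-SNC} if every nonempty $X\subseteq E$ has a $\tau$-SNC element within $X$.
The property is preserved when elements or sets are deleted. When deleting elements, we continue to treat different members of $\calS$ as distinct.

{\bf Layers and Orderings:}
The layer $Z_k$ consists of the $\tau$-SNC elements within $E-(Z_1\cup\cdots\cup Z_{k-1})$; it is empty for $k>L$.
An {\em SNC ordering} of $X\subseteq E$ is a listing $e_1,\ldots,e_r$ of $X$ in which each $e_i$ is a $\tau$-SNC element within $\{e_i,\ldots,e_r\}$.
In a $\tau$-SNC system every $X$ has one, obtained by removing $\tau$-SNC elements one at a time.

{\bf Fractional Covers:}
For a vector $x$ indexed by $\calS$, write $w(x)=\sum_S w(S)x(S)$ and $x(\calP)=\sum_{S\in\calP}x(S)$.
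A nonnegative vector $x$ is a {\em fractional cover} of $X$ if $\sum_{S\ni e}x(S)\geq1$ for all $e\in X$.
The minimum of $w(x)$ over these vectors is $\LP(X)$. Note that $c(e)\leq\LP(X)$ for every $e\in X$.

{\bf Known Results:}
We shall use the following algorithms.

\begin{lemma}
\label{lem:known}
\begin{enumerate}
\item[(i)] {\rm (Luby and Nisan \cite{LN})} For each fixed $\delta>0$, a fractional cover of a given $X\subseteq E$ having cost
at most $(1+\delta)\LP(X)$ can be computed in NC.
\item[(ii)] {\rm (Luby \cite{Luby})} A maximal independent set of a graph can be computed in NC.
\item[(iii)] {\rm (Agarwal et al.~\cite{ACCRS13})} For constant $\tau$, the $\tau$-SNC elements within a given $X\subseteq E$ can be found in NC,
and set cover on $\tau$-SNC systems has a sequential polynomial time $\tau$-approximation algorithm.
\end{enumerate}
\end{lemma}

We denote by $\mathrm{Solve}(X)$ the output of the algorithm in part (i) with $\delta=0.001$.

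\section{Parallel Algorithm for Arbitrary Decomposition Length}
\label{sec:main}
In this section, we prove Theorem~\ref{thm:main}. We first state the lemma on which the algorithm rests,
then describe and analyze the algorithm, and finally prove the lemma. The pseudocode appears in Figure~\ref{fig:main}.

\subsection{Sampling}
Set
\[
t=5\tau/2 \qquad\mbox{and}\qquad \kappa=60\tau+1 .
\]
We call a vector $p:\calS\to[0,1]$ {\em adequate} for $X\subseteq E$ if each $e\in X$ either belongs to a set with $p(S)=1$
or satisfies $\sum_{S\ni e}p(S)\geq t$.
A {\em $p$-sample} is a random collection $\calR\subseteq\calS$ such that $\Pr[S\in\calR]=p(S)$ for all $S$
and the events $S\in\calR$ are $\kappa$-wise independent.
The following lemma is proved in Section~\ref{sec:drop}.

\begin{lemma}
\label{lem:drop}
Let $\pair{E}{\calS}$ be a $\tau$-SNC set system and let $p$ be adequate for $X\subseteq E$.
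Let $\calR_1$ and $\calR_2$ be independent, identically distributed $p$-samples. Then
\[
\Ex\big[\LP(X-U(\calR_1\cup\calR_2))\big]\ \leq\ 0.362\cdot w(p)/t .
\]
\end{lemma}

We next turn a fractional cover $x$ of $X$ into an adequate vector and a small sample space.
Number the sets $S_1,\ldots,S_n$ and choose a prime $P$ between $1000n$ and $2000n$. Define
\begin{equation}
\label{eqn:p}
p(S)=\min\left\{1,\ \frac{\lfloor 1.001\cdot t\cdot x(S)\cdot P\rfloor}{P}\right\}.
\end{equation}
Then $w(p)\leq1.001\cdot t\cdot w(x)$. If $e\in X$ belongs to no set with $p(S)=1$, then
$\sum_{S\ni e}p(S)\geq1.001t-n/P\geq t$. Hence $p$ is adequate for $X$.

For the sample space we use the standard polynomial construction (see \cite{ABI}).
Let $H$ be the set of the $P^\kappa$ polynomials of degree less than $\kappa$ over the integers modulo $P$.
For $h\in H$, regard its values as members of $\{0,\ldots,P-1\}$ and put
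\[
\calR_h=\{S_j~:~h(j)<P\cdot p(S_j)\}.
\]
When $h$ is uniform in $H$, the values $h(1),\ldots,h(n)$ are uniform and $\kappa$-wise independent.
As $P\cdot p(S_j)$ is an integer, $\calR_h$ is a $p$-sample.

\subsection{The Algorithm}
Begin with $X_0=E$ and $x_0=\mathrm{Solve}(E)$. The algorithm performs $J=\lceil100\ln(100m)\rceil$ iterations.
Iteration $j$ receives the set $X_{j-1}$ of uncovered elements together with a fractional cover $x_{j-1}$ of it,
and computes $p$ from $x_{j-1}$ by (\ref{eqn:p}).
For all pairs $(g,h)\in H\times H$ in parallel, it forms
\[
\calR=\calR_g\cup\calR_h,\qquad X'=X_{j-1}-U(\calR),\qquad x'=\mathrm{Solve}(X').
\]
The {\em score} of the pair is $w(\calR)+8\tau\cdot w(x')$.
We choose a pair of minimum score and let $\calA_j$, $X_j$ and $x_j$ be the corresponding $\calR$, $X'$ and $x'$.
After the last iteration, we output $\calA_1\cup\cdots\cup\calA_J$ along with a cheapest set for each element of $X_J$.
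The output is a cover by construction.

\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}\small
\begin{tabbing}
xx\=xx\=xx\=xx\=\kill
\textbf{Begin}\\
\> $X_0\leftarrow E$; \ $x_0\leftarrow\mathrm{Solve}(E)$\\
\> For $j=1$ to $J$\\
\> \> Compute $p$ from $x_{j-1}$ by (\ref{eqn:p})\\
\> \> For each $(g,h)\in H\times H$ in parallel\\
\> \> \> $\calR\leftarrow\calR_g\cup\calR_h$; \ $X'\leftarrow X_{j-1}-U(\calR)$; \ $x'\leftarrow\mathrm{Solve}(X')$\\
\> \> Let $(\calA_j,X_j,x_j)$ be a triple $(\calR,X',x')$ minimizing $w(\calR)+8\tau\cdot w(x')$\\
\> Output $\calA_1\cup\cdots\cup\calA_J$ and, for each $e\in X_J$, a cheapest set containing $e$\\
\textbf{End}
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Parallel $8\tau$-approximation algorithm}
\label{fig:main}
\end{figure}

\begin{lemma}
\label{lem:step}
In every iteration $j$, we have $w(\calA_j)+8\tau\cdot w(x_j)\leq7.92\tau\cdot w(x_{j-1})$.
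\end{lemma}
\myproof
For a uniformly random pair $(g,h)$, the expected value of $w(\calR)$ is at most $2w(p)$.
By Lemma~\ref{lem:drop}, that of $w(x')$ is at most $1.001\cdot0.362\cdot w(p)/t$.
Since $w(p)\leq1.001\cdot t\cdot w(x_{j-1})$ and $2t=5\tau$, the expected score is at most
\[
1.001\,(5+8\cdot1.001\cdot0.362)\,\tau\cdot w(x_{j-1})\ \leq\ 7.91\tau\cdot w(x_{j-1}).
\]
The minimum score is no larger than the expected score.
\qed

The lemma controls both the progress and the cost. It implies $w(x_j)\leq0.99\,w(x_{j-1})$, and so $w(x_J)\leq w(x_0)/(100m)$.
Each $e\in X_J$ has $c(e)\leq w(x_J)$. Therefore the sets added in the final step cost at most $0.01\,w(x_0)$ in total.
Summing the inequality of the lemma over all iterations gives
\[
\sum_{j=1}^Jw(\calA_j)\ \leq\ 7.92\tau\sum_{j=1}^J\big(w(x_{j-1})-w(x_j)\big)\ \leq\ 7.92\tau\cdot w(x_0).
\]
The output thus costs at most $(7.92\tau+0.01)\cdot1.001\cdot\LP(E)\leq8\tau\cdot\LP(E)$.

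There are $O(\log m)$ iterations. Each makes $P^{2\kappa}$ simultaneous calls to $\mathrm{Solve}$, which is polynomially many for constant $\tau$.
Each call is on a restriction of the original instance. Hence the algorithm is in NC.
This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:drop}.

\medskip
{\it Remark: }The exponent of the processor bound depends on $\tau$ only because we enumerate $H\times H$.
By Markov's inequality, a random pair satisfies the bound of Lemma~\ref{lem:step} with probability at least $1-7.91/7.92$.
So it suffices to try $O(\log m)$ random pairs per iteration.
The resulting RNC algorithm achieves the ratio $8\tau$ with high probability, even if $\tau\leq n$ is part of the input.

\subsection{Proof of Lemma \ref{lem:drop}}
\label{sec:drop}
We shall construct a fractional cover $z$ of $X-U(\calR_1\cup\calR_2)$, depending on the two samples,
such that $\Ex[z(S)]\leq0.362\cdot p(S)/t$ for every set $S$. The lemma follows by multiplying by $w(S)$ and summing.
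The vector $z$ is needed only for the analysis.

To deal with limited independence we use the following estimate, proved in Section~\ref{sec:indep}.

\begin{lemma}
\label{lem:indep}
Let $A$ and $B$ be random subsets of a finite set $V$ with $\Pr[v\in A]=\Pr[v\in B]=p(v)$ for all $v\in V$, where $\sum_vp(v)\leq\lambda$.
Suppose that the events $v\in A$ are $d$-wise independent, and so are the events $v\in B$.
Then every function $f:2^V\to[0,1]$ satisfies $|\Ex f(A)-\Ex f(B)|\leq2(3\lambda)^d/d!$.
\end{lemma}

Fix an SNC ordering $e_1,\ldots,e_r$ of $X$. For a set $S$ and a collection $\calR$, let $\last(S,\calR)$ be the largest index $i$
such that $e_i\in S-U(\calR)$, or $0$ if there is no such index.
Now let $\calR$ have the common distribution of $\calR_1$ and $\calR_2$, and define
\[
q(S,i)=\Pr[\last(S,\calR)\geq i]\qquad(0\leq i\leq r).
\]
These are fixed numbers. They are non-increasing in $i$, and $q(S,0)=1$.

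An element lying in a set with $p(S)=1$ is always covered by the samples.
For every other element $e_i$, choose an inclusion-minimal collection $\calP_i$ of sets containing $e_i$ such that $p(\calP_i)\geq t$.
It exists because $p$ is adequate. By minimality, its members have $p(S)>0$, and $p(\calP_i)\leq t+1\leq3.5\tau$.
The next claim is the only step of the proof that uses the SNC property.

\begin{claim}
\label{claim:average}
Whenever $\calP_i$ is defined, $\displaystyle\sum_{S\in\calP_i}p(S)\,q(S,i)\leq0.401\cdot p(\calP_i)$.
\end{claim}
\myproof
Call $S\in\calP_i$ {\em exposed} if some element of $S\cap\{e_i,\ldots,e_r\}$ lies in no member of $\calR\cap(\calP_i-\{S\})$.
If $\last(S,\calR)\geq i$, then $S$ is exposed. Hence $q(S,i)\leq\Pr[S\mbox{ is exposed}]$.

All the members of $\calR\cap\calP_i$ contain $e_i$, which is a $\tau$-SNC element within $\{e_i,\ldots,e_r\}$.
So at most $\tau$ of them cover every element of $\{e_i,\ldots,e_r\}$ that $\calR\cap\calP_i$ covers, and none of the remaining members is exposed.
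Thus $\calR\cap\calP_i$ always has at most $\tau$ exposed members. Taking expectations,
\begin{equation}
\label{eqn:exposed}
\sum_{S\in\calP_i}p(S)\cdot\Pr[S\mbox{ is exposed}\mid S\in\calR]\ \leq\ \tau .
\end{equation}

Whether $S$ is exposed depends only on $\calR\cap(\calP_i-\{S\})$.
With or without conditioning on $S\in\calR$, the membership events of this random subset are $(\kappa-1)$-wise independent and have probabilities given by $p$.
Apply Lemma~\ref{lem:indep} with $d=60\tau$ and $\lambda=3.5\tau$.
Since $d!\geq(d/3)^d$, the conditioning changes the probability that $S$ is exposed by at most
$2(9\lambda/d)^d=2\cdot0.525^{60\tau}<0.001$. Together with (\ref{eqn:exposed}), this gives
\[
\sum_{S\in\calP_i}p(S)\,q(S,i)\ \leq\ \tau+0.001\cdot p(\calP_i).
\]
The claim follows because $\tau=0.4t\leq0.4\cdot p(\calP_i)$.
\qed

We now evaluate $q(S,\cdot)$ at the indices that actually occur in the two samples. Define the random variables
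\[
u_a(S)=q\big(S,\last(S,\calR_a)\big)\quad(a=1,2),\qquad u(S)=\max\{u_1(S),u_2(S)\}.
\]
A small value of $u(S)$ means that each sample missed an unusually late element of $S$.

\begin{claim}
\label{claim:tail}
For every $S\in\calS$ and $s\in[0,1]$, we have $\Pr[u(S)\leq s]\leq s^2$.
\end{claim}
\myproof
As the samples are independent, it is enough to show that $\Pr[u_a(S)\leq s]\leq s$.
If no index $i$ has $q(S,i)\leq s$, this probability is zero. Otherwise, let $i$ be the least such index.
Since $q(S,\cdot)$ is non-increasing, $u_a(S)\leq s$ holds exactly when $\last(S,\calR_a)\geq i$.
This event has probability $q(S,i)\leq s$.
\qed

Define
\[
z(S)=\frac{p(S)}{t}\cdot\frac{\max\{0,\ 0.6-u(S)\}}{0.199}\qquad(S\in\calS).
\]

\begin{claim}
\label{claim:feasible}
The vector $z$ is a fractional cover of $X-U(\calR_1\cup\calR_2)$.
\end{claim}
\myproof
Suppose that neither sample covers $e_i$. Then $\calP_i$ is defined.
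Every $S\in\calP_i$ contains $e_i$, so $\last(S,\calR_a)\geq i$ for $a=1,2$, and therefore $u(S)\leq q(S,i)$.
By Claim~\ref{claim:average},
\[
\sum_{S\ni e_i}z(S)\ \geq\ \sum_{S\in\calP_i}\frac{p(S)\,(0.6-q(S,i))}{0.199\,t}
\ \geq\ \frac{(0.6-0.401)\,p(\calP_i)}{0.199\,t}\ \geq\ 1 .
\]
\qed

Finally, Claim~\ref{claim:tail} gives
\[
\Ex\big[\max\{0,\ 0.6-u(S)\}\big]=\int_0^{0.6}\Pr[u(S)\leq s]\,ds\ \leq\ \frac{0.6^3}{3}=0.072 .
\]
Since $0.072/0.199<0.362$, we obtain $\Ex[z(S)]\leq0.362\cdot p(S)/t$. This proves Lemma~\ref{lem:drop}.
\qed

\subsection{Proof of Lemma \ref{lem:indep}}
\label{sec:indep}
The proof is a standard truncation of the inclusion-exclusion formula (compare \cite{EGLNV}).
By M\"obius inversion, $f(W)=\sum_{T\subseteq W}b_T$ for all $W\subseteq V$, where
$b_T=\sum_{T'\subseteq T}(-1)^{|T|-|T'|}f(T')$. Note that $|b_T|\leq2^{|T|}$.
Let $f_d(W)$ be the sum of $b_T$ over the subsets $T\subseteq W$ with $|T|<d$. By $d$-wise independence,
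\[
\Ex f_d(A)=\sum_{|T|<d}b_T\prod_{v\in T}p(v)=\Ex f_d(B).
\]
If $|W|<d$, then $f(W)=f_d(W)$. If $|W|=s\geq d$, then $\binom si\leq\binom sd\binom di$ for all $i\leq d$, and so
\[
|f(W)-f_d(W)|\ \leq\ 1+\sum_{i<d}2^i\binom si\ \leq\ \binom sd\sum_{i\leq d}2^i\binom di\ =\ 3^d\binom sd .
\]
Moreover, $\Ex\binom{|A|}{d}=\sum_{|T|=d}\prod_{v\in T}p(v)\leq\lambda^d/d!$.
It follows that $|\Ex f(A)-\Ex f_d(A)|\leq(3\lambda)^d/d!$.
The same bound holds for $B$, and the triangle inequality completes the proof.
\qed

\section{Using the First Few Layers: Proof of Theorem \ref{thm:layers}}
\label{sec:layers}
In this section, we combine Theorem~\ref{thm:main} with the two-phase primal-dual method of \cite{ACCRS13}.
The forward phase handles the first $\ell$ layers by raising dual variables geometrically, as in \cite{DG,RZZ}.
The algorithm of Section~\ref{sec:main} covers what is left.
The reverse delete phase uses a pruning procedure that does not revisit the layers, which saves a factor of $L$ over the earlier algorithms.

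\subsection{Forward Phase}
Compute $Z_1,\ldots,Z_\ell$ by applying Lemma~\ref{lem:known}(iii) $\ell$ times.
We maintain a dual variable $\alpha(e)$ for each element, initially zero, and write $\alpha(W)=\sum_{e\in W}\alpha(e)$ for $W\subseteq E$.
A set $S$ is {\em tight} if $\alpha(S)\geq w(S)/(1+\epsilon)$. An element is {\em active} if it belongs to no tight set.

There is one epoch for each $k=1,\ldots,\ell$. Let $X_k$ be the set of elements that are active when epoch $k$ begins, and put $R_k=X_k\cap Z_k$.
The epoch first assigns
\[
\alpha(e)\leftarrow\frac{\epsilon\cdot c(e)}{(1+\epsilon)m}\qquad\mbox{for all }e\in R_k .
\]
Then, as long as $R_k$ has active elements, it multiplies the variables of all these elements by $1+\epsilon$ simultaneously.
Let $\calA_k$ be the collection of sets that become tight in the epoch, so that $X_{k+1}=X_k-U(\calA_k)$.

The constraints $\alpha(S)\leq w(S)$ are preserved. Indeed, a step changes $\alpha(S)$ only if $S$ was not tight before it.
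The initial assignment then adds at most $\epsilon w(S)/(1+\epsilon)$, and a multiplication increases $\alpha(S)$ by a factor of at most $1+\epsilon$.
An epoch ends within $\lceil\log_{1+\epsilon}(m/\epsilon)\rceil$ multiplications,
because an element whose variable is multiplied that many times makes its cheapest set tight. So each epoch is in NC.

No element of $Z_k$ is active after epoch $k$. Hence $X_k\subseteq E-(Z_1\cup\cdots\cup Z_{k-1})$.
It follows that every element of $R_k$ is a $\tau$-SNC element within $X_k$, and that $X_{\ell+1}\subseteq D$.

Define the residual costs $w'(S)=w(S)-\alpha(S)\geq0$. The sets meeting $X_{\ell+1}$ are not tight, so their residual costs are positive.
Apply Theorem~\ref{thm:main} to these sets, with universe $X_{\ell+1}$ and costs $w'$.
We obtain a cover $\calB_{\ell+1}$ of $X_{\ell+1}$ with $w'(\calB_{\ell+1})\leq8\tau\Lambda$,
where $\Lambda$ is the minimum $w'$-cost of a fractional cover of $X_{\ell+1}$.
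We have $\Lambda\leq\LP(D)$, since $w'\leq w$. Furthermore, if $x$ is an optimal fractional cover of $E$, then
\begin{equation}
\label{eqn:split}
\LP(E)=\sum_{e\in E}\alpha(e)\sum_{S\ni e}x(S)+w'(x)\ \geq\ \alpha(E)+\Lambda .
\end{equation}

\subsection{Reverse Delete Phase}
This phase relies on the following lemma, whose proof is in Section~\ref{sec:prune}.

\begin{lemma}
\label{lem:prune}
Given $X\subseteq E$ and a collection $\calX$ covering $X$, one can compute in NC a subcollection $\calY\subseteq\calX$ that covers $X$
and has at most $\tau$ sets containing any given $\tau$-SNC element within $X$.
\end{lemma}

For $k=\ell$ down to $1$, apply the lemma to $X_k$ and $\calB_{k+1}\cup\calA_k$, and call the result $\calB_k$.
The lemma is applicable because $\calB_{k+1}$ covers $X_{k+1}=X_k-U(\calA_k)$.
The output is $\calB_1$, which covers $X_1=E$. Altogether we have used $O(\ell+1)$ NC stages.

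Consider an element $e$ with $\alpha(e)>0$. It lies in some $R_k$, so at most $\tau$ sets of $\calB_k$ contain it.
Now $\calB_1\subseteq\calB_k\cup\calA_1\cup\cdots\cup\calA_{k-1}$, and no set of $\calA_1\cup\cdots\cup\calA_{k-1}$ meets $X_k$.
Thus at most $\tau$ sets of $\calB_1$ contain $e$.

Each $S\in\calB_1$ is either tight, so that $w(S)\leq(1+\epsilon)\alpha(S)$, or belongs to $\calB_{\ell+1}$,
in which case we use $w(S)=\alpha(S)+w'(S)$. Combining these observations with (\ref{eqn:split}), we get
\begin{align*}
w(\calB_1)&\leq(1+\epsilon)\sum_{S\in\calB_1}\alpha(S)+w'(\calB_{\ell+1})\\
&\leq(1+\epsilon)\tau\cdot\alpha(E)+8\tau\Lambda
\ \leq\ (1+\epsilon)\tau\cdot\LP(E)+(7-\epsilon)\tau\Lambda .
\end{align*}
As $\Lambda\leq\LP(D)$, Theorem~\ref{thm:layers} follows.

\subsection{Proof of Lemma \ref{lem:prune}}
\label{sec:prune}
Start with $\calY=\calX$. Call $S\in\calY$ {\em redundant} if there is a collection $\calW\subseteq\calY-\{S\}$
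of at most $\tau$ sets with $S\cap X\subseteq U(\calW)$; we call $\calW$ a {\em witness} for $S$.
Since $\tau$ is constant, all the redundant sets, with one witness for each, can be found in NC by enumeration.

Suppose there are $N>0$ redundant sets. Form a graph on them by joining each one to the redundant members of its witness.
The graph has at most $\tau N$ edges, so at least $N/2$ vertices have degree at most $4\tau$.
Compute a maximal independent set of the subgraph induced by these vertices, using Lemma~\ref{lem:known}(ii).
It has at least $N/(8\tau+2)$ members. Delete them from $\calY$.
By independence, the entire witness of each deleted set is retained, so $\calY$ still covers $X$.

Deleting sets cannot create a redundant set. Therefore $O(\tau\log n)$ repetitions leave no redundant set.
If a $\tau$-SNC element within $X$ still belonged to more than $\tau$ sets of $\calY$,
then at most $\tau$ of these would form a witness for each of the others, a contradiction.
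\qed

\section{A Distributed Algorithm for Arbitrary Decomposition Length}
\label{sec:dist}
In this section, we prove Theorem~\ref{thm:dist} using the random shift clustering of Miller, Peng and Xu \cite{MPX};
see \cite{CL} for the use of such clusterings in covering problems.
Let $\dist$ denote distance in the communication network, which we may assume is connected by treating its components separately.
Regard the IDs as positive integers, and put $\beta=\epsilon/2$.

Each element $v$ independently draws an integer $G_v\geq0$ with $\Pr[G_v\geq j]=(1+\beta)^{-j}$, and sets $\delta_v=G_v+1/(1+\mathrm{ID}(v))$.
The {\em center} of an element $e$ is the element $v$ that maximizes $\delta_v-\dist(v,e)$.
There are no ties, since the numbers $\delta_v$ have distinct fractional parts.
Elements with the same center form a {\em cluster}.
Each center gathers the input of its cluster, covers the cluster using the sequential algorithm of Lemma~\ref{lem:known}(iii),
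and sends back the result. The output is the union of these covers.

Let $N(S)$ be the number of clusters meeting a set $S$, and let $\calO$ be an optimal cover.
Each cluster is covered by the members of $\calO$ that meet it. Hence the output costs at most $\tau\sum_{S\in\calO}w(S)N(S)$.

\begin{lemma}
\label{lem:clusters}
For every nonempty $S\in\calS$, we have $\Ex[N(S)]\leq1+\beta$.
\end{lemma}
\myproof
Let $d_v=\min_{e\in S}\dist(v,e)$ and $M_v=\max_{v'\neq v}(\delta_{v'}-d_{v'})$.
The elements of $S$ are pairwise adjacent, so $d_v\leq\dist(v,e)\leq d_v+1$ for every $v$ and every $e\in S$.
Thus, if $v$ is the center of an element of $S$, then $\delta_v-d_v\geq M_v-1$.
For every real $a$, we have $\Pr[\delta_v\geq a-1]\leq(1+\beta)\Pr[\delta_v\geq a]$.
Since $M_v$ is independent of $\delta_v$,
\[
\Ex[N(S)]\ \leq\ (1+\beta)\sum_v\Pr[\delta_v-d_v\geq M_v].
\]
Exactly one $v$ maximizes $\delta_v-d_v$, so the sum equals one.
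\qed

To bound the number of rounds, cap every $G_v$ at $K=\lceil\log_{1+\beta}(m^2/\beta)\rceil$.
The probability that this changes some $G_v$ is at most $\beta/m$, and $N(S)\leq m$ always holds.
So with the cap we have $\Ex[N(S)]\leq1+2\beta=1+\epsilon$.
The center $v$ of $e$ satisfies $\delta_v-\dist(v,e)\geq\delta_e>0$, and therefore $\dist(v,e)\leq K$.
Finding the centers, gathering the input and returning the result thus take $O(K)=O(\epsilon^{-1}\log(m/\epsilon))$ rounds.
This proves Theorem~\ref{thm:dist}.

\section{A Set System with Long Decompositions}
\label{sec:example}
A $\tau$-SNC system is also $\tau'$-SNC for every $\tau'>\tau$.
One might hope to derive a result like Theorem~\ref{thm:main} by running an earlier algorithm with a larger constant $\tau'$.
The following example shows that the decomposition may remain long.

\begin{proposition}
For every integer $r\geq3$, there is a $2$-SNC set system with $m=r^2$ elements whose decomposition length is $r$ for every parameter $2\leq\tau'<r$.
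\end{proposition}
\myproof
Arrange the elements in rows $Y_i=\{e_{i,1},\ldots,e_{i,r}\}$ for $1\leq i\leq r$.
The sets are $S_{i,j}=Y_i\cup\{e_{i-1,j}\}$ for $2\leq i\leq r$ and $1\leq j\leq r$.

Given a nonempty $X\subseteq E$, let $Y_i$ be the first row meeting $X$ and take any $e_{i,j}\in X$.
The sets containing it are $S_{i,1},\ldots,S_{i,r}$ (if $i>1$) and $S_{i+1,j}$ (if $i<r$).
The former all have the same intersection with $X$. Hence $e_{i,j}$ is a $2$-SNC element within $X$, and the system is $2$-SNC.

Now let $X=Y_i\cup\cdots\cup Y_r$ and consider an element of a row $Y_k$ with $k>i$.
It belongs to $S_{k,1},\ldots,S_{k,r}$, and each of these contains an element of $Y_{k-1}\subseteq X$ that the others miss.
So it is not a $\tau'$-SNC element within $X$ for any $\tau'<r$. The layers are therefore exactly the rows.
\qed

\section{Conclusions and Open Problems}
We have shown that set cover on $\tau$-SNC systems has an $8\tau$-approximation in NC whatever the decomposition length.
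The main question left open is whether the ratio $(1+\epsilon)\tau$ is attainable in NC, or in RNC, for all such systems.
Theorem~\ref{thm:layers} attains the ratio $(1+O(\epsilon))\tau$ in NC whenever the elements beyond polylogarithmically many layers
have fractional covering cost at most $\epsilon\cdot\LP(E)$. We have neither such an algorithm for the general case nor a lower bound excluding one.

Our analysis loses constant factors in two places. The algorithm pays for every sampled set, including the redundant ones,
and the rescaling in Section~\ref{sec:drop} uses only the average of the probabilities $q(S,i)$.
An improvement in either place would lower the constant $8$.
In the distributed setting, it remains open whether the ratio exactly $\tau$, for $\tau\geq2$, can be achieved
in polylogarithmically many rounds with polynomial local computation when $L$ is arbitrary.

\end{document}
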